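\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\A}{\mathcal{A}}
\DeclareMathOperator{\V}{\mathcal{V}}
\newcommand{\de}{\partial}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Le}{{\mathcal{L}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\Om}{\Omega}

\begin{document}

\title[A short proof of rigidity for L\'evy--Gromov critical metrics]{A short proof of rigidity for critical metrics of the L\'evy--Gromov functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalletti, Maggi and Mondino showed that round spheres and projective planes are the only closed surfaces which are conformally critical for the normalized isoperimetric profile under a positive lower curvature bound. We give a short proof of both implications, assuming only the existence and smoothness of isoperimetric regions. It shows that criticality at one volume fraction already forces constant curvature, and that the round projective plane is a global minimizer.
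\end{abstract}

\maketitle

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold, and write $\V_g(\Om)$ and $\A_g(\de\Om)$ for the volume and the perimeter of a set $\Om\subset M$. The {\it isoperimetric profile} and the {\it L\'evy--Gromov functional} at volume fraction $v\in(0,1)$ are
\[
\cI_{(M,g)}(v)=\inf\big\{\A_g(\de\Om):\V_g(\Om)=v\V_g(M)\big\}\,,\qquad
\Le_v(M,g)=\frac{\cI_{(M,g)}(v)}{\V_g(M)}\,,
\]
and a set attaining the infimum is an {\it isoperimetric region}. By the L\'evy--Gromov inequality \cite[Appendix C]{Gro}, among manifolds of a given dimension with $\Ric_g\ge K\,g$, $K>0$, the functional $\Le_v$ is smallest on the round sphere with $\Ric_g=K\,g$. Cavalletti, Maggi and Mondino \cite{CMM} asked which other metrics are critical for this minimization problem, and gave the answer for surfaces.

We keep their terminology. Let $\cM_{M,K}$ be the set of $C^2$ metrics $\hat g$ on $M$ with $\Ric_{\hat g}\ge K\,\hat g$, and let $\cM_{M,K,g}$ consist of those of the form $e^{2u}g$ with $u\in C^2(M)$. Both carry the $C^2$-topology. A metric $g\in\cM_{M,K}$ is a {\it conformally-critical isoperimetric metric} with constant $K$ if, for all $v\in(0,1)$,
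\begin{enumerate}
\item[(i)] $\frac{d}{dt}\big|_{t=0}\Le_v(M,g(t))=0$ along all $C^1$ curves $(-1,1)\to\cM_{M,K,g}$ with $g(0)=g$, in case $g$ lies in the interior of $\cM_{M,K,g}$;
\item[(ii)] $\frac{d}{dt}\big|_{t=0^+}\Le_v(M,g(t))\ge0$ along all $C^1$ curves $[0,1)\to\cM_{M,K,g}$ with $g(0)=g$, in case $g$ lies on its boundary.
\end{enumerate}
As in \cite{CMM}, we test these conditions on difference quotients. For completeness, Remark \ref{rem:der} shows that the derivative in (ii) always exists. On a surface the constraint $\Ric_g\ge K\,g$ reads $K_g\ge K$, where $K_g$ is the Gauss curvature.

\begin{theorem}[Cavalletti--Maggi--Mondino]\label{thm:main}
Let $K>0$ and let $(M,g)$ be a closed surface. Then $g$ is a conformally-critical isoperimetric metric with constant $K$ exactly when $(M,g)$ is the round sphere or the round projective plane of curvature $K$.
\end{theorem}

In \cite{CMM} the metric is deformed near the boundary of an isoperimetric region, and the volume fraction is restored by means of a flow and the implicit function theorem. This gives $K_g=K$ on such boundaries. To conclude, one needs the theorem that small isoperimetric regions concentrate at maximum points of the curvature \cite{MJ,Dru,Nar}. The converse uses the L\'evy--Gromov inequality, the solution of the isoperimetric problem in the round $\RP^2$, and the convergence of isoperimetric regions as the metric varies.

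The proof below needs none of these as an input. We enlarge the metric {\it away} from an isoperimetric region. Its volume fraction and its normalized perimeter are then multiplied by the same factor, and since $\Le_v^2/v$ is nonincreasing in $v$, this forces $\Le_v$ to decrease. For the converse we observe that, for any metric on $\RP^2$, either a region or its complement lifts to the sphere.

The monotonicity comes from a concavity property of the profile that goes back to Bavard and Pansu \cite{BP}, see also \cite{MJ,Bay}; deducing the L\'evy--Gromov inequality from it is an idea of Bayle \cite{Bay}. Step one below is this known argument, given in full because on surfaces it takes only a few lines. From \cite{CMM} we retain the ideas of perturbing conformally where $K_g>K$ and of passing to the double cover of $\RP^2$. Perturbations supported in $\{K_g>K\}$ have also been used for Laplace eigenvalues in \cite[Section 6]{Tiw}.

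We take for granted the following standard facts about a smooth closed surface. Isoperimetric regions exist for all $v\in(0,1)$, and $v\mapsto\Le_v$, with $\Le_0=\Le_1=0$, is lower semicontinuous on $[0,1]$; both follow from the compactness and lower semicontinuity theorems for sets of finite perimeter \cite[Chapter 12]{Mag}. Up to a null set, an isoperimetric region is an open set with smooth boundary \cite[Corollary 3.8]{Mor}. Note that $\Le_v>0$ on $(0,1)$ because $M$ is connected, and that $\Le_v=\Le_{1-v}$ by taking complements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step one}: We show that on every smooth closed surface with $K_g\ge K>0$, writing $\Le_v=\Le_v(M,g)$,
\begin{gather}
\Le_v^2/v\ \text{ is nonincreasing in }v\in(0,1)\,,\label{mono}\\
\Le_v^2\ge K\,v\,(1-v)\,.\label{LG}
\end{gather}
It is enough to prove that $F(v)=\Le_v^2+Kv^2$ is concave on $[0,1]$. Indeed, since $F(0)=0$, the quotient $F(v)/v=\Le_v^2/v+Kv$ is then nonincreasing, and it equals $K$ at $v=1$.

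Let $\Om$ be an isoperimetric region of volume fraction $v$. For $|s|$ small, move its boundary a signed distance $s$ along the outer normal geodesics, and let $a(s)$ and $p(s)$ be the volume and the perimeter of the resulting region, both divided by $\V_g(M)$. The length element $J$ of the parallel curves satisfies the Jacobi equation $J''=-K_gJ$, so that $a'=p>0$ and $p''\le-Kp$. Taking $a$ as the independent variable, we get
\[
\frac{d(p^2)}{da}=2p'\,,\qquad \frac{d^2(p^2)}{da^2}=\frac{2p''}{p}\le-2K\,.
\]
Thus $G(a)=p^2+Ka^2$ is concave near $v$, with $G\ge F$ and $G(v)=F(v)$.

Suppose that $F$ falls below one of its chords $\ell$. By lower semicontinuity, $F-\ell$ has a leftmost minimum point $v$ on the corresponding interval, and $v$ is not an endpoint. The concave function $G-\ell$ then has a local minimum at $v$, so it is constant near $v$. As $F\le G$, all points near $v$ minimize $F-\ell$, contrary to the choice of $v$.

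\medskip

\noindent{\it Step two}: We show that if $K_g\ge K$ and $K_g\not\equiv K$, then criticality fails at every $v\in(0,1)$. Let $\Om$ be an isoperimetric region of volume fraction $v$. The nonempty open set $\{K_g>K\}$ is not contained in $\de\Om$. Replacing $\Om$ by $M\setminus\overline\Om$ and $v$ by $1-v$ if necessary, we can therefore choose a smooth function $u\ge0$, $u\not\equiv0$, with compact support in $\{K_g>K\}\setminus\overline\Om$. The metric $g_t=e^{2tu}g$ has curvature $e^{-2tu}(K_g-t\Delta_gu)$, and so belongs to $\cM_{M,K,g}$ for $|t|$ small.

For small $t>0$ set $\theta=\V_g(M)/\V_{g_t}(M)<1$. Since $g_t=g$ near $\overline\Om$, in the metric $g_t$ the set $\Om$ has volume fraction $\theta v$ and normalized perimeter $\theta\,\Le_v(M,g)$. Applying \eqref{mono} to $g_t$, we find
\[
\frac{\Le_v(M,g_t)^2}{v}\le\frac{\Le_{\theta v}(M,g_t)^2}{\theta v}\le\theta\,\frac{\Le_v(M,g)^2}{v}\,.
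\]
Hence $\Le_v(M,g_t)\le\sqrt\theta\,\Le_v(M,g)$, and
\[
\limsup_{t\to0^+}\frac{\Le_v(M,g_t)-\Le_v(M,g)}{t}\le-\frac{\Le_v(M,g)}{\V_g(M)}\int_Mu\,dvol_g<0\,,
\]
which violates both (i) and (ii). A conformally-critical metric thus has $K_g\equiv K$, and $(M,g)$ is a round sphere or a round projective plane.

\medskip

\noindent{\it Step three}: Conversely, let $(M,g)$ be one of these two surfaces. Then $g$ is a boundary point of $\cM_{M,K,g}$, because $\lambda^2g$ has curvature less than $K$ for $\lambda>1$. Condition (ii) will follow once we prove that
\begin{equation}\label{min}
\Le_v(M,\hat g)\ge\Le_v(M,g)\qquad\text{for all }\hat g\in\cM_{M,K}\text{ and }v\in(0,1)\,.
\end{equation}
Put $m=\min\{v,1-v\}$. In $(M,g)$, a geodesic disk of area $A=m\V_g(M)$ has squared perimeter $4\pi A-KA^2$. As $\V_g(M)$ is $4\pi/K$ or $2\pi/K$, this gives $\Le_v(\bS^2,g)^2\le Km(1-m)$ and $\Le_v(\RP^2,g)^2\le Km(2-m)$. So it suffices to show
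\begin{equation}\label{lower}
\Le_v(\bS^2,\hat g)^2\ge Km(1-m)\,,\qquad \Le_v(\RP^2,\hat g)^2\ge Km(2-m)\,.
\end{equation}
We may assume that $\hat g$ is smooth: it is a $C^2$-limit of smooth metrics with curvature at least $K_j\to K$, and the inequalities between perimeter and volume expressed by \eqref{lower} pass to the limit for each fixed set. The first inequality is then \eqref{LG}.

For the second, let $\Om$ be an isoperimetric region of volume fraction $v$ in $(\RP^2,\hat g)$. Any two non-contractible loops in $\RP^2$ meet, their intersection number being $1$ modulo $2$. Therefore one of the disjoint sets $\Om$ and $\RP^2\setminus\overline\Om$, call it $E$, contains no such loop. Neither does $\overline E$, since $\de E$ is smooth. Hence the preimage of $\overline E$ in the double cover $\bS^2$, equipped with the pull-back of $\hat g$, consists of two disjoint isometric copies of $\overline E$. Let $w\in\{v,1-v\}$ be the volume fraction of $E$. Each copy has volume fraction $w/2$ and normalized perimeter $\Le_v(\RP^2,\hat g)/2$, so \eqref{LG} on the cover yields
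\[
\Le_v(\RP^2,\hat g)^2\ge4K\,\frac w2\Big(1-\frac w2\Big)=Kw(2-w)\ge Km(2-m)\,.
\]
This proves \eqref{lower}, and with it the theorem.
\end{proof}

\begin{remark}
We have obtained somewhat more than Theorem \ref{thm:main}. By step two, criticality at any {\it single} $v\in(0,1)$ implies $K_g\equiv K$, whereas the argument of \cite{CMM} requires a sequence $v_h\to0^+$. By \eqref{min}, the round projective plane is not only critical, but minimizes every $\Le_v$ on the whole of $\cM_{\RP^2,K}$.
\end{remark}

\begin{remark}\label{rem:der}
The right derivative of $\Le_v(M,g(t))$ at $t=0$ exists along every $C^1$ curve of $C^2$ metrics on a closed surface with $g(0)=g$. To see this we use Moser's construction \cite{Mos}. Let $\mu_t=\rho_t\,dvol_g$ be the volume measure of $g(t)$ normalized to have mass one, solve $\Delta_g\psi_t=-\de_t\rho_t$, and let $\Phi_t$ be the flow of $\nabla\psi_t/\rho_t$. By the Schauder estimates this vector field depends continuously on $t$ in $C^1$. Then $\Phi_t^*\mu_t=\mu_0$, the metrics $h_t=\V_{g(t)}(M)^{-2}\,\Phi_t^*g(t)$ are $C^1$ in $t$ for the uniform norm, and
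\[
\Le_v(M,g(t))=\inf\big\{\A_{h_t}(\de\Om):\mu_0(\Om)=v\big\}\,.
\]
Expanding the length element of $h_t$ gives $\A_{h_t}(\de\Om)=(1+o(t))\big(\A_{h_0}(\de\Om)+t\,b(\Om)\big)$ with $|b(\Om)|\le C\A_{h_0}(\de\Om)$, uniformly in $\Om$. Up to an error $o(t)$, therefore, $\Le_v(M,g(t))$ is an infimum of affine functions of $t$. This infimum is concave and finite for $|t|<1/C$, so it has a right derivative at $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} C.~Bavard and P.~Pansu, Sur le volume minimal de $\mathbf R^2$, {\it Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 19} (1986), 479--490.

\bibitem{Bay} V.~Bayle, A differential inequality for the isoperimetric profile, {\it Int. Math. Res. Not.} (2004), no.~7, 311--342.

\bibitem{CMM} F.~Cavalletti, F.~Maggi and A.~Mondino, Rigidity for critical points in the L\'evy-Gromov inequality, {\it Math. Z.} {\bf 289} (2018), 1191--1197; arXiv:1612.04119.

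\bibitem{Dru} O.~Druet, Sharp local isoperimetric inequalities involving the scalar curvature, {\it Proc. Amer. Math. Soc.} {\bf 130} (2002), 2351--2361.

\bibitem{Gro} M.~Gromov, {\it Metric structures for Riemannian and non-Riemannian spaces}, Progress in Mathematics 152, Birkh\"auser, 1999.

\bibitem{Mag} F.~Maggi, {\it Sets of finite perimeter and geometric variational problems}, Cambridge Studies in Advanced Mathematics 135, Cambridge University Press, 2012.

\bibitem{Mor} F.~Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, {\it Trans. Amer. Math. Soc.} {\bf 355} (2003), 5041--5052.

\bibitem{MJ} F.~Morgan and D.~L.~Johnson, Some sharp isoperimetric theorems for Riemannian manifolds, {\it Indiana Univ. Math. J.} {\bf 49} (2000), 1017--1041.

\bibitem{Mos} J.~Moser, On the volume elements on a manifold, {\it Trans. Amer. Math. Soc.} {\bf 120} (1965), 286--294.

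\bibitem{Nar} S.~Nardulli, The isoperimetric profile of a smooth Riemannian manifold for small volumes, {\it Ann. Global Anal. Geom.} {\bf 36} (2009), 111--131.

\bibitem{Tiw} A.~Tiwari, Minimizers of Laplace eigenvalues under a lower curvature bound, preprint (2026), arXiv:2609.02808.

\end{thebibliography}

\end{document}
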